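\documentclass[11pt,letterpaper]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\Nr}{\operatorname{Nr}}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\W}{\mathcal W}
\newcommand{\J}{\mathcal J}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fo}{\mathfrak o}
\newcommand{\fp}{\mathfrak p}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Wild root numbers and Gauss sums}
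\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F$ be a nonarchimedean local field of odd residual characteristic $p$. We apply Schur functors of degree less than $p$ to the Langlands parameters of any number of supercuspidal representations of general linear groups over $F$, not all of depth zero. When the leading terms do not cancel, we express the root number of the tensor product as a Gauss sum read off from the supercuspidal representations. No tameness is assumed. The formula is exact for totally wild parameters, and in general it holds up to a root of unity of order prime to $p$. It gives the exterior and symmetric square root numbers of every totally wild supercuspidal representation. The main step is to describe these functorial lifts explicitly on strata, down to half of the depth.
\end{abstract}

\maketitle

\section{Introduction}

The root number of a primitive Dirichlet character is a normalized Gauss sum. For a prime modulus this sum has no closed form, but for a higher power of an odd prime it has one stationary point and can be evaluated. In local terms, let $F$ be a nonarchimedean local field with normalized valuation $v$, integers $\fo$, and residue field $\fo/\fp=\mathbb F_q$ of odd characteristic $p$. Let $\psi$ be an additive character which is trivial on $\fp$ but not on $\fo$, and write $\eps(V)=\eps(1/2,V,\psi)$. If $\chi$ is a character of $F^\times$ of depth $u>0$, and $\chi(1+x)=\psi(c(x-x^2/2))$ for $v(x)\geq u/2$, then
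\begin{equation}\label{abelian}
 \eps(\chi)=G(c)\,\chi(c)^{-1}\psi(c).
\end{equation}
Here $G(c)=1$ if $v(c)$ is odd, and $G(c)=q^{-1/2}\sum_{x\in\fp^m/\fp^{m+1}}\psi(cx^2/2)$ if $v(c)=-2m$. Now let $\pi$ be a supercuspidal representation of $\GL_n(F)$ with parameter $\varphi$, and let $r$ be a representation of $\GL_n(\mathbb C)$. One would like a similar formula for $\eps(r\circ\varphi)$, with a right side that is read off from $\pi$.

For the standard representation this is the theory of Bushnell and Fr\"ohlich \cite{BF,Bu}. In level zero, Ye and Zelingher \cite{YZ1} treat Rankin--Selberg factors, and Jo \cite{Jo} treats Asai, exterior square and Bump--Friedberg factors. Jo's paper is our starting point. The comparison of exterior square factors carried out there is now known for all generic representations in characteristic zero \cite{CST,Ra}, but it does not evaluate either side. If $p\nmid n$, then $\varphi$ is induced from an explicit character \cite{BH2}, and the evaluation reduces to abelian Gauss sums.

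The difficulty lies in the wild case. For pairs, the conductor is computed in \cite{BHK}, and the root number of totally ramified pairs of $p$-power degree is computed modulo $p$-power roots of unity in \cite{BH1}. Paskunas and Stevens \cite{PS} handle pairs with dual simple characters. There are formul{\ae} for special families, such as simple and middle supercuspidal representations \cite{YZ2,LS}. On the Galois side, \cite{DH,He1} determine wild root numbers modulo $p$-power roots of unity. We know of no earlier general formula for the remaining $p$-primary part for three or more wild factors, or for higher exterior and symmetric powers. For most of these $L$-functions no integral representation is available.

To state our results, we attach to $\pi$ and to a rational number $u>0$, at least as large as its depth, a {\it spectral datum} $(f,\Lambda)$ of level $u$ (Definition \ref{datum}). Here $f$ is a monic polynomial of degree $n$, and $\Lambda$ is a character of an open subgroup of $(F[X]/f)^\times$. The datum is found by restricting $\pi$ to an explicit subgroup which is compact modulo the center. For a Carayol representation it is the pair from which $\pi$ is compactly induced.

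Let $\pi_i$, for $1\leq i\leq k$, be unitary supercuspidal representations of $\GL_{n_i}(F)$ with parameters $\varphi_i$. Assume that their largest depth $u$ is positive. Let $(f_i,\Lambda_i)$ be their data of level $u$, and let $\beta_{ij}$ be the roots of $f_i$. Let $r=r_1\boxtimes\dots\boxtimes r_k$, where $r_i$ is a polynomial representation of $\GL_{n_i}(\mathbb C)$, homogeneous of degree $d_i<p$. As $\lambda=(\lambda_{ij})$ runs over the weights of $r$ with multiplicity, put
\[
 \lambda(\beta)=\sum_{i,j}\lambda_{ij}\beta_{ij},\qquad m_i=\prod_\lambda\lambda(\beta)^{\lambda_{i1}}.
\]
By symmetry $m_i$ is a polynomial in $\beta_{i1}$, and we view it in $F[X]/f_i$. A parameter is called {\it totally wild} if it is irreducible on wild inertia.

\begin{theorem}[Gauss sum]\label{A}
Assume that $v(\sum a_{ij}\beta_{ij})=-u$ for all integers $a_{ij}\geq0$ with $\sum_ja_{ij}=d_i$. Then
\[
 \eps\bigl(r\circ(\varphi_1,\dots,\varphi_k)\bigr)=\kappa\cdot\prod_{i=1}^k\Lambda_i(m_i)^{-1}\cdot\psi\Bigl(\sum_\lambda\lambda(\beta)\Bigr),
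\]
where $\kappa$ is a root of unity of order prime to $p$. If every $\varphi_i$ is totally wild, then some $p^j$-th power of $\sum_id_i\beta_{i1}$ is congruent modulo principal units to an element $b\in F^\times$, and $\kappa=G(b)^{\dim r}$.
\end{theorem}

The number $k$ and the dimensions $n_i$ are arbitrary, and the $\pi_i$ may be repeated. For a single totally wild representation and $0<d_1<p$, the assumption is automatic. Behind the formula is the following description of the lift, which needs no assumption on cancellation.

\begin{theorem}[Functoriality]\label{B}
Let $(f,\Lambda)$ be a datum of level $u$ of the generic representation attached to $r\circ(\varphi_1,\dots,\varphi_k)$. Then the coefficient of $X^{\dim r-j}$ in $f-\prod_\lambda(X-\lambda(\beta))$ has valuation greater than $-ju+u/2$, for every $j$. More precisely, $(f,\Lambda)$ is weakly equivalent, in the sense of \S\ref{operations}, to the explicit datum \eqref{lift}.
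\end{theorem}

The proofs do not require a description of the $\varphi_i$. They have four steps.
\begin{itemize}[leftmargin=*]
\item We evaluate Shahidi's local coefficient on a single vector, which gives the case of two factors (Theorem \ref{pair}). Vectors of this kind go back to Rodier \cite{Ro}. They are close to the Whittaker vectors of \cite{PS} and to the microlocalized vectors of Hu and Nelson \cite{HN}, whose stability condition is our coprimality condition.
\item We read $\eps(V\otimes V'\otimes\chi)$ in two ways as the root number of a pair, where $\chi$ is a character of slightly larger depth over a tame extension. This determines most of the datum of $V\otimes V'$. Extracting information from such twists is an idea of \cite{DH}.
\item It follows that the error in Theorem \ref{A} for a tensor product depends only on leading terms. We may then replace the $\varphi_i$ by representations induced from fields with very little wild ramification, for which \eqref{abelian} applies.
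\item We pass to Schur functors by viewing Adams operations as Galois conjugation, as in Kahn \cite{Ka}.
\end{itemize}

We do not treat $p=2$, nor degrees $d_i\geq p$ outside of Corollary \ref{GLp}. We also do not evaluate the root number when the leading terms cancel. That case includes the poles of $L$-factors, which account for the period vectors of \cite{Jo}.

Section \ref{RS} introduces spectral data and deals with pairs. Sections \ref{tensor} and \ref{schur} concern tensor products and Schur functors. Section \ref{wild} determines $\kappa$ and gives examples.

\section{The Rankin--Selberg Gamma Factor}\label{RS}

\subsection{Conventions}
Representations of the Weil group $W_F$ are complex, smooth, semisimple and finite dimensional. For a finite separable extension $K/F$ we use $\psi_K=\psi\circ\operatorname{Tr}_{K/F}$, and $V_K$ denotes restriction. We extend $v$ to $K$ and measure slopes and depths with it. If $K/F$ is tame, then $\psi_K$ is again trivial on $\fp_K$ but not on $\fo_K$, and $V_K$ has the same slopes as $V$. Everything below then applies over $K$.

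Let $\mu_{p^\infty}$ and $\mu_{p'}$ be the roots of unity of $p$-power order and of order prime to $p$. We write
\[
 z\approx z'\quad\text{if}\quad z/z'\in\mathbb R_{>0}\,\mu_{p'}.
\]
If $z^m\approx1$ and $p\nmid m$, then $z\approx1$. We use the following facts.

\begin{enumerate}[label=(F\arabic*),leftmargin=*]
\item\label{LLC} Let $\pi(V)$ be the irreducible generic representation whose cuspidal support corresponds to $V$ \cite{LRS,HT,He2}. Its central character is $\det V$, and its depth is the largest slope of $V$ \cite{ABPS}. The correspondence respects twists, duals, automorphisms of $F$ and $\gamma$-factors of pairs. It commutes with $\operatorname{Aut}(\mathbb C)$ up to an unramified quadratic twist \cite{He2}.
\item\label{ind} We have $\eps(\Ind_{K/F}U)=\lambda_{K/F}^{\dim U}\eps(U)$, where $\lambda_{K/F}^4=1$.
\item\label{DH} \cite[\S4]{DH} Suppose that all slopes of $V$ equal $u>0$. There is $c_V\in F^\times$ with $\eps(V\otimes U)=\eps(V)^{\dim U}\det U(c_V)^{-1}$ for tame $U$. The same identity holds modulo $\mu_{p^\infty}$ if all slopes of $U$ are less than $u$. In particular, for $K/F$ tame and $\delta=\det\Ind_{K/F}1$,
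\begin{equation}\label{HD}
 \eps(V_K)=\lambda_{K/F}^{-\dim V}\delta(c_V)\,\eps(V)^{[K:F]}\approx\eps(V)^{[K:F]}.
\end{equation}
\item\label{MP} \cite{Bu,MP} Let $\fa_\bullet$ be the filtration of the matrix algebra attached to a norm on $F^n$. Suppose that an irreducible $\pi$ contains the character $1+x\mapsto\psi(\tr bx)$ of $1+\fa_t$, where $t>0$ and $b\in\fa_{-t}$. The eigenvalues of $b$, modulo elements of valuation greater than $-t$, depend only on $\pi$ and $t$. They all vanish if and only if $\pi$ has depth less than $t$.
\end{enumerate}

\subsection{Spectral data and Whittaker vectors}
Fix a rational number $u>0$, the {\it level}. For $g=\sum a_iX^i$ put $v_u(g)=\min(v(a_i)-iu)$, and let $\bar g$ be the leading form of $g$ in the associated graded ring $\gr F[X]=\mathbb F_q[\varpi^{\pm1},X]$.

Let $f$ be monic of degree $n$, with roots of valuation at least $-u$. Put $A=F[X]/f$, and let $\beta$ be the class of $X$. We identify $A$ with the polynomials of degree less than $n$ and give it the norm $v=v_u$, so that $\gr A=\gr F[X]/\bar f$. Let $T$ be the group of elements of $A$ whose leading form is invertible, and let $T^1=1+A_{>0}$. The quotient $T/F^\times$ is compact. Let $\ell:A\to F$ be the coefficient of $X^{n-1}$. The pairing $\ell(ab)$ is perfect on $A$ and on $\gr A$.

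Let $\fa_t$ and $\fa_{>t}$ be the endomorphisms of $A$ of valuation at least $t$ and greater than $t$. In the basis of powers of $X$, the valuation of a matrix $x$ is $\min(v(x_{ij})+(j-i)u)$. Put
\[
 H=1+\fa_{u/2},\quad H^+=1+\fa_{>u/2},\quad Z=(1+A_{u/2})H^+,\quad \Theta(1+x)=\psi\bigl(\tr\beta(x-x^2/2)\bigr).
\]
For $h=1+x$ and $h'=1+x'$ in $H$ we have $\Theta(hh')=\Theta(h)\Theta(h')\psi(\frac12\tr\beta[x,x'])$. Since $\gr A$ is its own centralizer, the form $\tr\beta[x,x']$ makes $H/Z$ a symplectic space over $\mathbb F_q$. The group $T$ acts on it, and $F^\times T^1$ acts trivially. Let $\eta$ be the Heisenberg representation of $H$ on which $Z$ acts by $\Theta$, and let $\omega$ be the Weil representation of $T$ on the same space \cite{Ge}.

A {\it Lagrangian subgroup} $L\subset H$ is the inverse image of a Lagrangian subspace. Then $\Theta$ is a character of $L$, and we write $e_L$ for its idempotent. We recall the standard properties of the Schr\"odinger models. If $w\neq0$ is a vector of $\eta$ fixed by $e_L$, then for all Lagrangian subgroups $L',L''$ and all $t\in T$,
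\begin{equation}\label{heis}
 e_{L'}w\neq0,\qquad e_{L''}e_{L'}w=c\,e_{L''}w,\qquad \omega(t)w=c'\,e_{tLt^{-1}}w,
\end{equation}
where $c$ and $c'$ are fourth roots of unity times powers of $\sqrt p$.

Let $N$ be the upper triangular unipotent group, with $\psi_N(x)=\psi(\sum x_{i,i+1})$. As $\beta$ is a companion matrix, $\Theta=\psi_N$ on $N\cap H$. The subgroup $(N\cap H)Z$ is Lagrangian. Indeed its image is isotropic, and has half the dimension because the diagonals $j-i=m$ and $j-i=1-m$ and the line $F\beta^{m-1}$ contribute in degree $u/2$ for the same values of $m$.

\begin{definition}\label{datum}
A {\it datum} of level $u$ and degree $n$ is a pair $\D=(f,\Lambda)$, where $\Lambda$ is a character of $T$ equal to $\Theta$ on $1+A_{u/2}$. It defines a representation $\rho_\D$ of $TH$, equal to $\eta$ on $H$ and to $\Lambda\omega$ on $T$. Let $\pi$ be irreducible and generic, with Whittaker functional $\W$ for $(N,\psi_N)$. We call $\D$ a {\it spectral datum of $\pi$} if $\pi$ contains a copy of $\rho_\D$ on which $\W\neq0$. A datum of $V$ means one of $\pi(V)$. Finally, $\D$ is {\it nondegenerate} if $X\nmid\bar f$, and its {\it Gauss sum} is then
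\[
 \tau(\D)=\Lambda(\beta)^{-1}\psi(\tr\beta).
\]
\end{definition}

If $w\neq0$ lies in such a copy and is fixed by some $e_L$, then \eqref{heis} with $L''=(N\cap H)Z$ gives
\begin{equation}\label{phase}
 \W(\pi(t)w)\approx\Lambda(t)\W(w)\neq0\qquad(t\in T).
\end{equation}

\begin{example}\label{carayol}
Suppose that $\bar f$ is irreducible. Then $A$ is a field and $T=A^\times$. If $n>1$, then $\beta$ is minimal, and $\rho_\D$ compactly induces to an irreducible supercuspidal representation \cite{Ca}. Since $N\cap TH=N\cap H$, integration over $N$ gives a Whittaker functional which is nonzero on $\rho_\D$. So $\D$ is a datum of this {\it Carayol representation}. If $n=1$, then $\D=(X-c,\chi)$ is a datum of the character $\chi$, and we denote it by $\chi$ too.
\end{example}

For $a>u$, the group $T$ of level $a$ lies in $F^\times T^1$. Restricting $\Lambda$ therefore makes $\D$ a datum of level $a$, with leading form $X^n$.

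\begin{proposition}\label{exist}
Every irreducible generic $\pi$ of depth at most $u$ has a spectral datum $(f,\Lambda)$ of level $u$. For each such datum and each $a>u$, it has a spectral datum $(f,\Lambda')$ of level $a$ with $\Lambda'\approx\Lambda$.
\end{proposition}

\begin{proof}
For real $t\geq u$, define $\fa^t_\bullet$ with $t$ in place of $u$, and put $K(t)=1+\fa^t_{>t}$. Let $S$ be the set of $t\geq u$ such that $\W\neq0$ on $\pi^{K(t)}$. The character $\psi_N$ is trivial on $N\cap K(t)$, and the lower triangular part of $K(t)$ shrinks to $1$ as $t$ grows. By the Iwahori decomposition, $S$ contains all large $t$.

Let $t\in S$ and $t/2\leq m<t$. The group $1+\fa^t_{>m}$ is abelian modulo $K(t)$. So it has an eigenvector $w$ with $\W(w)\neq0$, with character $\psi(\tr bx)$ for some $b\in\fa^t_{-t}$. This character agrees with $\psi_N$ on $N$. Hence we can take $b$ to be an upper triangular matrix plus the matrix $b_0$ with ones on the subdiagonal. The map $X^j\mapsto b^j\cdot1$ is then an isometry in $N$. Translating $w$ by its inverse, we make $b$ a companion matrix.

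Put $t_0=\inf S$. We have $K(t_0)\subset K(t)$ for $t$ slightly larger than $t_0$, so $t_0\in S$. Suppose that $t_0>u$, and take $m$ just below $t_0$. By \ref{MP} we can take $b=b_0$. Then $w$ is fixed by $K(t_0)$ and by the lower triangular part of $1+\fa^{t_0}_{t_0}$. These groups generate $K(t)$ for $t$ slightly smaller than $t_0$, a contradiction. Thus $u\in S$.

Now take $t=u$, $m=u/2$ and $\beta=b$. We may assume that $w$ is an eigenvector of $Z$. Adding to $\beta$ a matrix $y\in\fa_{-u/2}$ supported in the last column leaves $Z$ unchanged, and multiplies $\Theta(1+x)$ by $\psi(\tr yx)$. Since $\ell$ gives a perfect pairing, every character of $Z/H^+$ arises in this way. So we may assume that $Z$ acts on $w$ by $\Theta$. The $\Theta$-eigenspace of $Z$ is a direct sum of representations $\rho_{(f,\Lambda)}$, and $\W$ is nonzero on one of them.

For the second assertion, mark the objects of level $a$ by a subscript. Take $w$ in $\rho_\D$ with $\W(w)\neq0$. The groups $T_a$ and $H^+$ act on $w$ by $\Lambda$ and $\Theta$. Let $w'$ be the projection of $w$ to the $\Theta$-eigenspace of $H_a^+$. The lower triangular part of $H_a$ lies in $H^+$, so $\W(w')=\W(w)$. The group $T_a$ still acts on $w'$ by $\Lambda$, and $L=(H^+\cap H_a)Z_a$ acts by $\Theta$. The image of $L$ in $H_a/Z_a$ is isotropic and $T_a$-stable, and it spans the whole space together with the image of $N\cap H_a$. So $L$ is Lagrangian. Choose a component of $w'$ in some $\rho_{(f,\Lambda')}$ on which $\W$ does not vanish. The last identity of \eqref{heis} gives $\Lambda'\approx\Lambda$.
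\end{proof}

\subsection{The Rankin--Selberg epsilon factor and the Gauss sum}

\begin{theorem}\label{pair}
For $i=1,2$, let $(f_i,\Lambda_i)$ be a datum of $V_i$ of level $u$ and degree $n_i$. If $\bar f_1$ and $\bar f_2$ are coprime, then all slopes of $V_1\otimes V_2^\vee$ equal $u$, and
\[
 \eps(V_1\otimes V_2^\vee)\approx\Lambda_1(f_2(\beta_1))^{-1}\Lambda_2(f_1(\beta_2))\,\psi(n_2\tr\beta_1-n_1\tr\beta_2).
\]
\end{theorem}

\begin{proof}
Put $f=f_1f_2$. By coprimality the Chinese remainder map $A\to A_1\oplus A_2$ is an isometry, and we treat it as an identification. Let $P_i\subset\GL(A)$ be the stabilizer of $A_i$, with unipotent radical $R_i$. Put $\pi_i=\pi(V_i)$, and let $I_i$ be the normalized induction of $\pi_1|\det|^s\otimes\pi_2$ from $P_i$. For large real $s$, integration over $R_2$ defines $M:I_1\to I_2$.

Let $g_1\in\GL(A)$ send the first $n_2$ powers of $\beta$ to the standard basis of $A_2$, and the next $n_1$ to that of $A_1$. Define $g_2$ with the roles exchanged. The Jacquet integrals are
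\[
 \J_i(\phi)=\int_{(N\cap g_i^{-1}P_ig_i)\backslash N}(\W_1\otimes\W_2)(\phi(g_ix))\,\psi_N(x)^{-1}dx .
\]
Shahidi's theorem \cite{Sh,HL} says that $\J_1=\pm\gamma(s,\pi_1\times\pi_2^\vee,\psi)\,\J_2\circ M$, for suitable measures.

In the given copy of $\rho_{(f_i,\Lambda_i)}$, choose $w_i\neq0$ fixed by the idempotent of a Lagrangian subgroup $L^i$. Then $L_i=(R_i\cap H)(L^1\times L^2)H^+$ is Lagrangian in $H$. Let $\phi_i\in I_i$ be the function which is supported on $P_iL_i=P_iH^+$, is fixed by $e_{L_i}$, and has $\phi_i(1)=w_1\otimes w_2$.

{\it The Jacquet integrals.} Let $\nu\in N$ fix $\beta^j$ for $j<n_2$ and send $\beta^{n_2+j}$ to $\beta^jf_2(\beta)$. Then $\nu g_1^{-1}$ lies in $P_1$, with Levi component $(f_2(\beta_1),1)$, and $\psi_N(\nu)=\psi(-n_1\tr\beta_2)$. Substitute $x=\nu^{-1}y$ in $\J_1(\phi_1)$. The space $A$ is the orthogonal sum of $A_1=f_2A$ and the polynomials of degree less than $n_2$. Hence $N\cap H^+$ is transitive on the $H^+$-orbit of $A_1$, and $N\cap P_1H^+=(N\cap P_1)(N\cap H^+)$. The integrand is constant on this set. By \eqref{phase} and symmetry,
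\begin{align*}
 \J_1(\phi_1)&\approx\Lambda_1(f_2(\beta_1))^{-1}\psi(-n_1\tr\beta_2)\,\W_1(w_1)\W_2(w_2),\\
 \J_2(\phi_2)&\approx\Lambda_2(f_1(\beta_2))^{-1}\psi(-n_2\tr\beta_1)\,\W_1(w_1)\W_2(w_2).
\end{align*}

{\it The intertwining operator.} We claim that every $\Theta$-eigenvector $\phi\in I_2$ of $H^+$ is supported on $P_2H$. Suppose that $\phi(g)\neq0$, and put $B=g^{-1}A_2$. Then $\Theta$ is trivial on $H^+\cap(1+\operatorname{Hom}(A/B,B))$. By duality the map $B\to A/B$ induced by $\beta$ has valuation at least $-u/2$. In particular $\gr B$ is an ideal of $\gr A$. The vector $\phi(g)$ shows that $\pi_2$ contains the character attached to the compression of $\beta$ to $B$. By \ref{MP} the characteristic polynomial of $\beta$ on $\gr B$ is $\bar f_2$, so $\gr B=\gr A_2$. Thus $B$ is the graph of a map $z:A_2\to A_1$ with $v(z)>0$. By coprimality $v(\beta_1z-z\beta_2)=v(z)-u$. Hence $v(z)\geq u/2$, which proves the claim.

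Now $M\phi_1$ and $e_{L_1}\phi_2$ are fixed by $e_{L_1}$ and supported on $P_2H=P_2L_1$. Their values at $1$ are positive multiples of $w_1\otimes w_2$. So they differ by a positive constant, and \eqref{heis} gives $\J_2(M\phi_1)\approx\J_2(\phi_2)$.

This proves the formula for $\gamma(s,V_1\otimes V_2^\vee,\psi)$. The variable $s$ entered only through the factor $|\det f_2(\beta_1)|^{-s}$, where $v(\det f_2(\beta_1))=-n_1n_2u$. So the $\gamma$-factor is a monomial, $V_1\otimes V_2^\vee$ has no inertia invariants, and the sum of its slopes is $n_1n_2u$. No slope exceeds $u$, so all are equal to $u$.
\end{proof}

\section{The Tensor Product Gamma Factor}\label{tensor}

\subsection{Operations on data}\label{operations}
Let $\D_1,\dots,\D_k$ be data of level $u$. Let $r$ be a finite Weyl-invariant multiset of weights of $\prod\GL_{n_i}$, such as the weights of a representation. We regard the roots $\beta_{ij}$ as elements of the tensor product of the universal splitting algebras of the $f_i$. This algebra is normed by its monomial basis, and $A_i$ embeds in it isometrically by $\beta_i\mapsto\beta_{i1}$. Define $r(\D)=(f_r,\Lambda_r)$ by
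\begin{equation}\label{lift}
 f_r=\prod_\lambda(X-\lambda(\beta)),\qquad \Lambda_r(g)=\prod_i\Lambda_i(m_i(g)),\qquad m_i(g)=\prod_\lambda g(\lambda(\beta))^{\lambda_{i1}},
\end{equation}
for $g$ in the group $T_r$ attached to $f_r$. By symmetry $m_i(g)\in A_i$. Each map $g\mapsto g(\lambda(\beta))$ is a ring homomorphism which does not lower valuations. So $m_i$ maps $T_r$ to $T_i$, and $F^\times T_r^1$ to $F^\times T_i^1$. On elements with $v(x)>u/3$, the map $1+x\mapsto x-x^2/2$ is a homomorphism modulo valuations greater than $u$. It follows that $r(\D)$ is a datum. If it is nondegenerate, then
\[
 \tau(r(\D))=\prod_i\Lambda_i(m_i)^{-1}\psi\Bigl(\sum_\lambda\lambda(\beta)\Bigr).
\]

In particular we obtain $\D\oplus\D'$, $\D\otimes\D'$ and $\D^\vee$, and also $\Psi^j\D$, whose weights are $j$ times the standard ones. For $K/F$ tame put $\D_K=(f,\Lambda\circ\Nr_{K/F})$. Then $\tau(\D_K)=\tau(\D)^{[K:F]}$. It is immediate from \eqref{lift} that the operations are compatible with composition, with base change, and with raising the level.

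Next let $\D=(f,\Lambda)$ and $\D'=(f',\Lambda')$ have the same level and degree. We identify $A$ and $A'$ as spaces of polynomials, so that $y=\beta'-\beta$ is the map $a\mapsto\ell(a)(f-f')$. Call the data {\it close} if $v(y)\geq-u/2$, that is, if $v_u(f-f')\geq-nu+u/2$. Call them {\it congruent} if the inequality is strict. Close data have the same $H$, $H^+$, $Z$ and $\Theta|_{H^+}$.

Let $g$ be a polynomial with derivative $\dot g$. Suppose that the data are congruent and $\bar g$ is prime to $\bar f$, or that they are close and $\bar g$ is constant. By Taylor's formula $g(\beta)^{-1}g(\beta')$ lies in $H^+$, and $\Theta$ takes the value $\psi(\tr(y\beta\dot g(\beta)g(\beta)^{-1}))$ on it. Hence the group $F^\times T^1H^+$ is the same for close data, and $TH^+$ is the same for congruent data. On this common group, $\Delta=\Delta_{\D,\D'}=\Lambda\Theta/\Lambda'\Theta$ is a character trivial on $H^+$, and
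\begin{equation}\label{Delta}
 \Delta(g(\beta))=\Lambda(g(\beta))\,\Lambda'(g(\beta'))^{-1}\,\psi\bigl(\ell((f-f')X\dot g/g)\bigr).
\end{equation}
The argument of $\ell$ is computed in $A$. For congruent nondegenerate data, $g=X$ gives
\begin{equation}\label{ratio}
 \tau(\D')/\tau(\D)=\Delta(\beta).
\end{equation}

Congruent data are {\it weakly equivalent} if $\Delta\approx1$ on $F^\times T^1$, and {\it equivalent} if $\Delta\approx1$ on $T$. In both cases $\Delta=1$ on the pro-$p$ group $T^1$. Both relations survive tame base change, because \eqref{Delta} gives $\Delta_{\D_K,\D'_K}=\Delta\circ\Nr_{K/F}$. Weakly equivalent data become equivalent at any higher level. We say that $\D$ {\it represents} $V$, or {\it weakly represents} $V$, if it is equivalent, or weakly equivalent, to a datum of $V$.

\begin{lemma}\label{station}
If $\D_i$ and $\D_i'$ are congruent for all $i$, then so are $r(\D)$ and $r(\D')$, and
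\[
 \Delta_{r(\D),r(\D')}(g)=\prod_i\Delta_{\D_i,\D_i'}(m_i(g)).
\]
In particular $r$ preserves equivalence and weak equivalence.
\end{lemma}

\begin{proof}
Let $\delta$ be the derivative with respect to the coefficients of the $f_i$ in the direction $f_i'-f_i$. Fix the polynomial $g$, and let $M_i$ be the polynomial of degree less than $n_i$ which represents $m_i(g)$. The coefficients of $f_r$ and $M_i$ are weighted homogeneous integral expressions in those of the $f_i$ and $g$. Their only denominators are powers of the resultant of $g$ and $f_r$, which has the valuation prescribed by its weight. Hence passing from $f_i$ to $f_i'$ changes $f_r$ and $M_i$ by relative amounts of valuation greater than $u/2$. These changes equal $\delta f_r$ and $\delta M_i$ up to relative errors of valuation greater than $u$, which $\psi$ does not see.

This proves the congruence. By \eqref{Delta} and the formula for $\Lambda_i'$ near $1$, it remains to check that
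\[
 -\ell_r(\delta f_r\cdot X\dot g/g)=\sum_i\Bigl(-\ell_i(\delta f_i\cdot X\dot M_i/M_i)+\tr(\beta_i\,\delta M_i/M_i)\Bigr).
\]
This is an identity of rational functions over $\mathbb Z$, so we may check it over $\mathbb C$ when each $f_i$ has simple roots. There $-\ell_i(\delta f_i\cdot h)=\sum_jh(\beta_{ij})\delta\beta_{ij}$ by the residue theorem, and similarly for $f_r$. The right side is therefore
\[
 \sum_{i,j}\beta_{ij}\,\delta\log\bigl(M_i(\beta_{ij})\bigr)=\sum_{i,j}\beta_{ij}\sum_\lambda\lambda_{ij}\,\delta\log g(\lambda(\beta))=\sum_\lambda\lambda(\beta)\,\delta\log g(\lambda(\beta)),
\]
which is the left side.
\end{proof}

\begin{lemma}\label{easy}
Let $\D$ represent $V$. Then $\D^\vee$ represents $V^\vee$, and $\D\otimes\chi$ represents $V\otimes\chi$ for every datum $\chi$ of degree one. If $V$ has finite image and $\sigma\in\operatorname{Aut}(\mathbb C)$ acts on $\mu_{p^\infty}$ as the $j$-th power, then $\Psi^j\D$ represents $\sigma V$.
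\end{lemma}

\begin{proof}
By Lemma \ref{station} we may assume that $\D$ is a datum of $V$. Each assertion then follows from \ref{LLC} by transport of structure, since \eqref{heis} determines $\omega$ up to $\approx$. Twisting by $\chi\circ\det$ replaces $(\beta,\Lambda)$ by $(\beta+c,\Lambda\cdot\chi\circ\det)$. Applying $\sigma$ replaces it by $(j\beta,\sigma\Lambda)$, and $\sigma\Lambda\approx\Lambda^j$ because $\Lambda$ has finite order. By the theorem of Gelfand and Kazhdan, $\pi^\vee$ is obtained from $\pi$ by composing with the inverse adjoint for the form $\ell(ab)$. This automorphism preserves $N$ and $H$, and inverts $\psi_N$, $\Theta$ and $T$. So it replaces $(\beta,\Lambda)$ by $(-\beta,\Lambda^{-1})$.
\end{proof}

We can now restate Theorem \ref{pair}. If $\D$ and $\E$ represent $V$ and $U$, and $\D\otimes\E$ is nondegenerate, then all slopes of $V\otimes U$ equal $u$, and
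\begin{equation}\label{two}
 \eps(V\otimes U)\approx\tau(\D\otimes\E).
\end{equation}

\subsection{Twists by characters of larger depth}
A {\it probe} is a finite tame extension $K/F$ with a datum $\chi=(X-c,\chi)$ over $K$ of level $a=-v(c)>u$. For $\D$ of level $u$, we form $\D_K\otimes\chi$ at level $a$. It is nondegenerate, and
\begin{equation}\label{probe}
 \tau(\D_K\otimes\chi)=\Lambda(\Nr_{K/F}(c+\beta))^{-1}\chi(\det(c+\beta))^{-1}\psi_K(nc+\tr\beta).
\end{equation}

\begin{lemma}\label{separate}
Let $F$ be a finite tame extension of $F_0$. Let $\D,\D'$ be data over $F$ of level $u$ and degree $n$, with $\Lambda\approx\Lambda'$ on $F^\times$. Suppose that $\tau(\D_K\otimes\chi)\approx\tau(\D'_K\otimes\chi)$ for all probes in which $c$ is a minimal generator of $K/F_0$. Then $\D$ and $\D'$ are weakly equivalent.
\end{lemma}

\begin{proof}
For $a>u$ arbitrarily near $u$, we can choose a tame $K/F$ whose value group is generated by $a$ and $v(F_0^\times)$. If its residue field is large enough, there are minimal generators $c_1,\dots,c_n$ of $K/F_0$ of valuation $-a$ with distinct leading terms. Every element with the same leading term as some $c_j$ is also a minimal generator.

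Fix $c=c_j$, and multiply $\chi$ by the characters trivial on $1+K_{a/2}$. Both determinants in \eqref{probe} are $c^n$ times a principal unit, so their quotient lies in $1+K_{a/2}$. Thus $v((f-f')(-c_j))\geq-na+a/2$ for all $j$. Lagrange interpolation gives $v_a(f-f')\geq-na+a/2$. Letting $a$ tend to $u$, we see that the data are close. In particular they are congruent at level $a$.

Let $\Delta_K$ be the character attached to $\D_K,\D_K'$ at level $a$. By \eqref{ratio} and Lemma \ref{station}, the hypothesis says that $\Delta_K(c+\beta)\approx1$. Taking quotients, we get $\Delta_K(1+zc_j(c_j+\beta)^{-1})=1$ for $z\in\fp_K$. The unit ball of $K\otimes A$ at level $a$ reduces modulo $\fp_K$ to a ring of truncated polynomials in $\beta/c_1$. By Vandermonde's determinant, the elements $c_j(c_j+\beta)^{-1}$ form a basis of this ball. So $\Delta_K$ is trivial on the group $T^1$ over $K$.

By \eqref{Delta}, $\Delta_K=\Delta\circ\Nr_{K/F}$ on this group. Since $K/F$ is tame, the norm maps it onto the group $T^1$ of level $a$ over $F$. For $a$ near $u$, that is the group $T^1$ of level $u$. Hence $\Delta=1$ on $T^1$. Finally $\Delta(1+x)=\psi(-\tr yx)$ for $x\in A_{u/2}$. As $\ell$ gives a perfect pairing, $v(y)>-u/2$.
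\end{proof}

\begin{proposition}\label{weak}
Let $V$ and $U$ have slopes at most $u$, and let $\D$ be a datum of degree $\dim V$.
\begin{enumerate}[label=$(\arabic*)$]
\item If $\D$ weakly represents $V$, then $\D_K$ weakly represents $V_K$ for every tame $K/F$.
\item The datum $\D$ weakly represents $V$ if and only if $\Lambda\approx\det V$ on $F^\times$ and $\eps(V_K\otimes\chi)\approx\tau(\D_K\otimes\chi)$ for all probes. It is then weakly equivalent to every datum of $V$.
\item If $\D$ and $\E$ weakly represent $V$ and $U$, then $\D\otimes\E$ weakly represents $V\otimes U$.
\end{enumerate}
\end{proposition}

\begin{proof}
By Proposition \ref{exist}, a datum which weakly represents $V$ at level $u$ represents $V$ at every higher level.

(1) Let $(K',\chi)$ be a probe with $K'\supset K$ and with $c$ a minimal generator of $K'/F$. By the essentially tame correspondence \cite{BH2}, $\pi(\Ind_{K'/F}\chi)$ contains the simple character defined by $c$ and by the restriction of $\chi$ to principal units. So it is a Carayol representation, with datum $\E=(g,\chi\mu)$, where $g$ is the minimal polynomial of $c$ and $\mu$ is tame. By \ref{ind} and \eqref{two},
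\[
 \eps(V_{K'}\otimes\chi)\approx\eps(V\otimes\Ind\chi)\approx\tau(\D\otimes\E)=\mu(c)^{-\dim V}\tau(\D_{K'}\otimes\chi).
\]
The case $V=1$, compared with \eqref{abelian}, shows that $\mu(c)\approx1$. If $\D'$ is a datum of $V_K$, the same argument over $K$ gives $\eps(V_{K'}\otimes\chi)\approx\tau(\D'_{K'}\otimes\chi)$. Now apply Lemma \ref{separate} to $\D_K$ and $\D'$, with $(K,F)$ in place of $(F,F_0)$.

(2) The conditions are necessary by (1) and by \eqref{two} over $K$. The rest follows from Lemma \ref{separate}.

(3) Let $(K,\chi)$ be a probe of level $a$. By (1) and Lemma \ref{easy}, the data $\D_K$ and $\E_K\otimes\chi$ represent $V_K$ and $U_K\otimes\chi$ at level $a$. Hence \eqref{two} gives
\[
 \eps((V\otimes U)_K\otimes\chi)=\eps(V_K\otimes(U_K\otimes\chi))\approx\tau((\D\otimes\E)_K\otimes\chi).
\]
The condition on $F^\times$ follows from \eqref{lift}, so (2) applies.
\end{proof}

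Suppose that $\D$ weakly represents $V$. Let $\D'$ be a datum of $V$, and put $\Delta=\Delta_{\D,\D'}$. Let $\E$, with polynomial $g$, represent $U$, and assume that $\D\otimes\E$ is nondegenerate. Then \eqref{ratio}, \eqref{two} and Lemma \ref{station} give
\begin{equation}\label{defect}
 \eps(V\otimes U)/\tau(\D\otimes\E)\approx\Delta(g(-\beta)).
\end{equation}
The right side depends only on $\bar g$, and it is multiplicative in $\bar g$.

The group $T$ is generated by $F^\times T^1$ and by elements $g(-\beta)$ with $\bar g$ irreducible. By Example \ref{carayol}, all such $g$ occur. Hence $\D$ represents $V$ if and only if the left side of \eqref{defect} is always $\approx1$. In particular all data of $V$ are equivalent, and a direct sum of representations is represented by the direct sum of their data.

If $\bar f$ is squarefree and prime to $X$, then $\gr A$ is reduced, and $\beta^{\mathbb Z}F^\times T^1$ has index prime to $p$ in $T$. In this case a datum $\D$ which weakly represents $V$ satisfies
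\begin{equation}\label{reduced}
 \D\text{ represents }V\iff\eps(V)\approx\tau(\D).
\end{equation}

\begin{lemma}\label{BC}
Let $\D$ represent $V$, and let $K/F$ be tame. Suppose that $\bar f$ is irreducible, or that $K/F$ is Galois of degree prime to $p$. Then $\D_K$ represents $V_K$.
\end{lemma}

\begin{proof}
Suppose that $\bar f$ is irreducible. In degree one, weak equivalence is equivalence. Otherwise $\bar f$ is prime to $X$ and stays squarefree over $K$, so \eqref{HD} and \eqref{reduced} apply.

In the second case, let $\Delta$ compare $\D_K$ with a datum of $V_K$. Let $\E$ represent $U$ over $F$, with $\bar g$ irreducible and $\D\otimes\E$ nondegenerate. By the first case $\E_K$ represents $U_K$. By \eqref{HD}, \eqref{two} and \eqref{defect}, we get $\Delta(g(-\beta))\approx1$. Hence $\Delta\approx1$ on the group $T$ over $F$. All data of $V_K$ are equivalent, so $\Delta$ is Galois invariant up to $\approx$. Thus $\Delta(t)^{[K:F]}\approx\Delta(\Nr_{K/F}t)\approx1$ for all $t$.
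\end{proof}

\subsection{The tensor product epsilon factor and the Gauss sum}
We first construct representations for which everything can be computed.

\begin{lemma}\label{model}
Suppose that $v(F^\times)=\mathbb Z$ and $u\geq10$. For each irreducible leading form one can choose a datum with that leading form, and a representation which it represents, so that the following holds. For any tuple $(\D_i,V_i)$ of these choices with $\bigotimes\D_i$ nondegenerate, $\eps(\bigotimes V_i)\approx\tau(\bigotimes\D_i)$.
\end{lemma}

\begin{proof}
Let $\Omega$ be the fixed field of the upper ramification group $\operatorname{Gal}(F^{\rm sep}/F)^1$. It is Galois over $F$ and contains all tame extensions. The different of a finite Galois subextension with group $\Gamma$ has valuation $\int_{-1}^\infty(1-|\Gamma^t|^{-1})\,dt\leq2$. So for any finite $M\subset\Omega$, the largest valuation at which $\psi_M$ is nontrivial is $-\delta$, with $0\leq\delta\leq2$.

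Say that a character $\theta$ of $M^\times$ is {\it given by $c$} at level $a\geq u$ if $v(c)\geq-a$ and $\theta(1+x)=\psi_M(c(x-x^2/2))$ for $v(x)>a/3$. Every such $c$ gives some character. The condition persists on raising $a$ and on composing with a norm, and it is additive in $c$ under products. If $v(c)=-a$, then $\theta$ has depth $a-\delta$, and $(a-\delta)/2>a/3$. Applying \eqref{abelian} after rescaling $\psi_M$, we get
\begin{equation}\label{char}
 \eps(\theta)\approx\theta(c)^{-1}\psi_M(c).
\end{equation}

For the form $X$ we choose the trivial character, with $\beta=0$. Let $\bar g\neq X$ be irreducible. The field $E_0=F[X]/g$ is totally ramified of degree $Q=p^j$ over a tame extension $K$ of $F$. If $Q=1$, put $E=E_0$. Otherwise choose a uniformizer $\varpi_K$ such that $-\varpi_K$ is a $Q$-th power in $E_0$ modulo principal units, and put
\[
 E=K(\Pi),\qquad \Pi^Q+\varpi_K\Pi+\varpi_K=0 .
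\]
The Newton polygon for the differences of the roots shows that $E/K$ is separable with the single break $1/(Q-1)<1$. Hence $E\subset\Omega$. The graded rings of $E$ and $E_0$ are isomorphic, so $E=F(\beta)$ for some $\beta$ whose minimal polynomial $f$ has $\bar f=\bar g$. Choose $\theta$ given by $\beta$ at level $u$, and put $\D=(f,\theta)$ and $V=\Ind_{E/F}\theta$.

For a tuple of these choices, write $\bigotimes E_i$ as a product of fields $M\subset\Omega$. Then $\bigotimes V_i$ is the sum of the representations $\Ind_{M/F}\prod_i\theta_i\circ\Nr_{M/E_i}$. The inducing character is given by $\sum\beta_i$. So \ref{ind} and \eqref{char} yield $\eps(\bigotimes V_i)\approx\tau(\bigotimes\D_i)$.

It remains to see that $\D$ represents $V$. In a probe $(K',\chi)$ we may choose $c$ so that $\chi$ is given by $c$, since this replaces the datum by an equivalent one. The computation just made then gives $\eps(V_{K'}\otimes\chi)\approx\tau(\D_{K'}\otimes\chi)$. Also $\det V\approx\theta$ on $F^\times$. We conclude by Proposition \ref{weak}(2) and \eqref{reduced}.
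\end{proof}

\begin{theorem}[Gauss sum]\label{multi}
If $\D_i$ represents $V_i$ for $1\leq i\leq k$, and $\D_1\otimes\dots\otimes\D_k$ is nondegenerate, then
\[
 \eps(V_1\otimes\dots\otimes V_k)\approx\tau(\D_1\otimes\dots\otimes\D_k).
\]
\end{theorem}

\begin{proof}
Consider the quotient of the two sides, up to $\approx$. By Proposition \ref{weak}(3), we can apply \eqref{defect} with $V=V_1\otimes\dots\otimes V_{k-1}$ and $U=V_k$. So the quotient depends on the last factor only through $\bar f_k$, and multiplicatively. By symmetry the same holds for every factor. We may therefore assume that each $\bar f_i$ is irreducible.

Let $K/F$ be totally and tamely ramified of degree $e\geq10/u$. By Lemma \ref{BC}, $\D_{i,K}$ represents $V_{i,K}$. All slopes of $\bigotimes V_i$ equal $u$, by Proposition \ref{weak}(3) and Theorem \ref{pair}. So by \eqref{HD}, passing to $K$ raises the quotient to the power $e$, which is prime to $p$. In the normalized valuation of $K$ the level is at least $10$. Over $K$ we factor the leading forms again, and replace each factor by the choice of Lemma \ref{model}. For these the quotient is trivial.
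\end{proof}

\section{The Gamma Factors of Schur Functors}\label{schur}

Let $r=r_1\boxtimes\dots\boxtimes r_k$, with $r_i$ polynomial and homogeneous of degree $d_i<p$. We write $r(V)$ for $\bigotimes r_i\circ V_i$.

\begin{theorem}[Gauss sum]\label{main}
If $\D_i$ represents $V_i$ for all $i$, and $\bigotimes\D_i^{\otimes d_i}$ is nondegenerate, then $\eps(r(V))\approx\tau(r(\D))$.
\end{theorem}

\begin{proof}
By Lemma \ref{station} we may replace the $\D_i$ by equivalent data. Decomposing the $V_i$ and restricting $r$ to a Levi subgroup, we may assume that each $V_i$ is irreducible. It is then an unramified twist of a representation with finite image. So it suffices to prove that $\eps(r(V)\otimes\nu)\approx\tau(r(\D)\otimes\nu)$ when $\nu$ is unramified and $\bigoplus V_i$ has finite image $\Gamma$.

Let $m$ be a high power of $(p-1)!$. Let $K$ be generated by $\mu_m$, $\varpi^{1/m}$ and the unramified extension of degree $m$. Then $K/F$ is Galois, and all prime factors of its degree are less than $p$. The group $W_K$ is topologically generated by wild inertia and by $m$-th powers of lifts of generators of tame inertia and of a power of Frobenius. So its image in $\Gamma$ has order prime to $(p-1)!$. The slopes of $r(V)$ all equal $u$, as do those of $\bigotimes V_i^{\otimes d_i}$. By \eqref{HD} and Lemma \ref{BC} we may replace $F$ by $K$. Thus we assume that $|\Gamma|$ is prime to $(p-1)!$.

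For $0<j<p$, choose $\sigma_j\in\operatorname{Aut}(\mathbb C)$ acting as the $j$-th power on $\mu_{p^\infty}$ and on $\mu_{|\Gamma|}$. Then $\sigma_jV_i$ has character $\gamma\mapsto\tr V_i(\gamma^j)$, and it is represented by $\Psi^j\D_i$ by Lemma \ref{easy}.

Put $D=\prod d_i!$. By Frobenius' formula, $D$ times the character of $r$ is an integral combination of products of power sums, of total degree $d_i$ in the $i$-th group of variables. Each product is the character of a tensor product of representations $\sigma_jV_i$. The corresponding tensor product of the data $\Psi^j\D_i$ is nondegenerate, because its roots are among those of $\bigotimes\D_i^{\otimes d_i}$. Theorem \ref{multi} applies to it, with the extra factor $\nu$. Both $\eps$ and $\tau$ turn sums of weight multisets into products. Hence the $D$-th powers of the two sides agree, and $p\nmid D$.
\end{proof}

This proves the first assertion of Theorem \ref{A}, since both sides have absolute value one in the unitary case.

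\begin{proof}[Proof of Theorem \ref{B}]
Let $\D_i=(f_i,\Lambda_i)$ and $V_i=\varphi_i$. We check the criterion of Proposition \ref{weak}(2) for $r(\D)$ and $r(V)$. For $z\in F^\times$,
\begin{equation}\label{central}
 \Lambda_r(z)=\prod_i\det V_i(z)^{\sum_\lambda\lambda_{i1}}=\det r(V)(z).
\end{equation}
Let $(K,\chi)$ be a probe of level $a$. At that level $\D_{i,K}$ represents $V_{i,K}$ and has leading form $X^{n_i}$. So Theorem \ref{main} applies over $K$ with $\chi$ as an extra factor. It gives $\eps(r(V)_K\otimes\chi)\approx\tau(r(\D)_K\otimes\chi)$.
\end{proof}

\section{Totally Wild Representations}\label{wild}

Call $V$ {\it pure of type $\zeta$} if its data have leading form $(X-\zeta)^n$. Subrepresentations of a pure representation are pure. By Proposition \ref{weak}(3), tensor products of pure representations are pure, and their types add.

A totally wild $V$ of slope at most $u$ is pure. Indeed, the ramification group of index $u$ has central image in the image of wild inertia, so it acts on $V$ by scalars. Hence $V\otimes V^\vee$ has slopes less than $u$, and by \ref{MP} its leading form is a power of $X$. The roots of this form are the differences of the roots of $\bar f$. By \ref{MP} again, $\zeta\neq0$ if the slope of $V$ is $u$.

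If $\zeta\neq0$ is the type of a pure representation, there is a least power $n_0$ of $p$ such that $\zeta^{n_0}$ is the leading term of some $b\in F^\times$. Replacing $b$ by a $p^j$-th power does not change $G(b)$. The next result is a form of the computation of wild root numbers modulo $\mu_{p^\infty}$ in \cite{DH,He1}. We give a proof in order to fix the normalization.

\begin{proposition}\label{sign}
Let $V$ be pure of type $\zeta\neq0$ and dimension $n$. Let $\D$ be a datum with leading form $(X-\zeta)^n$, such that $\Lambda=\det V$ on $F^\times$ and $\eps(V)\approx\tau(\D)$. Then $\eps(V)=G(b)^n\tau(\D)$.
\end{proposition}

\begin{proof}
Put $\kappa=\eps(V)/\tau(\D)$. The form $X^{n_0}-\bar b$ is irreducible. Let $V_0$ and $\D_0$ be attached to it by Example \ref{carayol}, and put $\kappa_0=\eps(V_0)/\tau(\D_0)$. In the notation for $\D_0$, the non-abelian Gauss sum formula \cite{BF,Bu} reads
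\begin{equation}\label{BFsum}
 \eps(V_0)\cdot 1=(H:H^+)^{-1/2}\sum_{h\in H/H^+}\rho_{\D_0}(\beta h)^{-1}\psi(\tr\beta h).
\end{equation}
Twisting by tame characters shows that $c_{V_0}\equiv\det\beta\equiv b$ modulo principal units.

The representations $V_0\otimes V_0^\vee$ and $V\otimes V_0^\vee$ are pure of type $0$, so their slopes are less than $u$. Computing $\eps(V\otimes V_0\otimes V_0^\vee)$ in two ways by \ref{DH}, we find that
\[
 \eps(V)^{n_0^2}\equiv\eps(V_0)^{nn_0}\det V(b)^{-n_0}\det V_0(b)^n\pmod{\mu_{p^\infty}}.
\]
For $\D$ we have $\beta^{n_0Q}\in b^QT^1$ when $Q$ is a large power of $p$. Hence $\tau(\D)^{n_0}\equiv\det V(b)^{-1}$, and likewise for $\D_0$. So $\kappa^{n_0}\equiv\kappa_0^n$. Both sides lie in $\mathbb R_{>0}\mu_{p'}$, which has no $p$-torsion. Therefore $\kappa^{n_0}=\kappa_0^n$, and it suffices to show that $\kappa_0=G(b)^{n_0}$.

We use induction on the power of $2$ dividing $v(b)$. If $v(b)$ is odd, then $H=H^+$, and \eqref{BFsum} gives $\kappa_0=1$. In general \eqref{BFsum} gives
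\[
 \kappa_0\,\omega(\beta)=(H:H^+)^{-1/2}\sum_{1+x\in H/H^+}\Theta(1+x)\,\eta(1+x)^{-1}\,\psi(\tr\beta x^2/2).
\]
This identity involves only graded objects. So $\kappa_0$ depends only on $\mathbb F_q$, $\psi|_\fo$, $n_0$ and $\bar b$, and we may assume that $F=\mathbb F_q((t))$ and that $b$ is a monomial.

If $v(b)$ is even, then $b$ lies in $F_1=\mathbb F_q((t^2))$, and we may assume that $\psi$ comes from $F_1$ by the trace. Take a Carayol representation over $F_1$ with leading form $X^{n_0}-\bar b$. By the first part of the proof, $\kappa_0$ can be computed from its base change to $F$. Then \eqref{HD} and the induction hypothesis give
\[
 \kappa_0=\lambda_{F/F_1}^{-n_0}\,\delta(b)\,G_{F_1}(b)^{2n_0}.
\]
Applied to a character with $c=b$, the formul{\ae} \eqref{HD} and \eqref{abelian} give $G_F(b)=\lambda_{F/F_1}^{-1}\delta(b)G_{F_1}(b)^2$. Since $n_0$ is odd, $\kappa_0=G_F(b)^{n_0}$.
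\end{proof}

\begin{proof}[End of the proof of Theorem \ref{A}]
If the $\varphi_i$ are totally wild, of types $\zeta_i$, then $r\circ(\varphi_1,\dots,\varphi_k)$ is pure of type $\sum d_i\zeta_i\neq0$. Apply Proposition \ref{sign} to $r(\D)$, using \eqref{central} and Theorem \ref{main}.
\end{proof}

In the first wild dimension the bound on the degree can be removed.

\begin{corollary}\label{GLp}
Let $\varphi$ be totally wild of dimension $p$, with datum $\D$ of level equal to its slope. Let $r$ be any irreducible algebraic representation of $\GL_p(\mathbb C)$ whose degree $d$ is prime to $p$. Then $\eps(r\circ\varphi)=G(b)^{\dim r}\tau(r(\D))$, where $b=\det(d\beta)$.
\end{corollary}

\begin{proof}
The character of $r$ is an integral combination of products of $\wedge^1,\dots,\wedge^{p-1}$ and a power $\det^j$, each product having total degree $d$. The pair $\det^j(\D)=(X-j\tr\beta,\Lambda^j|_{F^\times})$ is a datum of the character $(\det\varphi)^j$. Each product is pure of type $d\zeta\neq0$, so Theorem \ref{main} applies to it. Hence $\eps(r\circ\varphi)\approx\tau(r(\D))$, and Proposition \ref{sign} finishes the proof.
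\end{proof}

We finally return to the factors studied in \cite{Jo}. The identity $\prod_j(\beta+\beta_j)=(-1)^nf(-\beta)$ turns Theorem \ref{A} into the following.

\begin{corollary}\label{square}
Let $\varphi$ be totally wild of dimension $n>1$, with datum $(f,\Lambda)$ of level equal to its slope. Put $b=\det(2\beta)$. Then
\begin{align*}
 \eps(\wedge^2\varphi)&=G(b)^{n(n-1)/2}\,\Lambda\bigl(-f(-\beta)/(2\beta)\bigr)^{-1}\,\psi((n-1)\tr\beta),\\
 \eps(\operatorname{Sym}^2\varphi)&=G(b)^{n(n+1)/2}\,\Lambda\bigl(-2\beta f(-\beta)\bigr)^{-1}\,\psi((n+1)\tr\beta).
\end{align*}
For any irreducible $\varphi$ of positive slope with $\bar f(X)$ prime to $\bar f(-X)$, the same formul{\ae} hold up to $\approx$.
\end{corollary}

Multiplying the first formula by $\eps(\varphi)$ gives the Bump--Friedberg root number $\eps(\varphi\oplus\wedge^2\varphi)$. For the Asai factor, let $E/F$ be quadratic with conjugation $\sigma$, and let $(f,\Lambda)$ be a datum of an $n$-dimensional representation $\varphi$ of $W_E$. Suppose that $\bar f(X)$ is prime to $\bar f^\sigma(-X)$. Since $\operatorname{As}(\varphi)_E=\varphi\otimes\varphi^\sigma$, taking square roots in \eqref{HD} and \eqref{two} gives
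\[
 \eps(\operatorname{As}(\varphi))\approx\Lambda(f^\sigma(-\beta))^{-1}\psi_E(n\tr\beta).
\]

\begin{example}
Let $\pi$ be a simple supercuspidal representation of $\GL_n(F)$, where $n>1$ is a power of $p$, and let $\omega_\pi$ be its central character. We can take $f=X^n-b$ with $v(b)=-1$. Then $\tr\beta=0$, and $\Lambda$ is trivial on principal units. Let $r$ have degree $d$ with $0<d<p$, or let $r$ be as in Corollary \ref{GLp}. Modulo principal units we have $m_1\equiv(d\beta)^{d\dim r/n}$. Therefore
\[
 \eps(r\circ\varphi)=\bigl(\omega_\pi(d)^{-1}\eps(\varphi)\bigr)^{d\dim r/n}.
\]
In particular $\eps(\wedge^2\varphi)=\eps(\varphi)^{n-1}$, which may be compared with \cite{YZ2}.
\end{example}

\end{document}
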